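\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{terminology*}{Terminology}
\newtheorem*{notation*}{Notation}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\Cat}{\mathrm{Cat}_{\infty}}
\newcommand{\bCat}{\mathbf{Cat}_{\infty}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\ZZ}{\mathbb{Z}}

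\title{Recognition and incompleteness theorems for\\ internal $(\infty,1)$-category theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine to what extent the theory of $(\infty,1)$-categories internal to a varying base $\cC$ can be axiomatized.

In the first part, we characterize the $(\infty,2)$-categories $\bCat(\cC)$ of complete Segal objects by four intrinsic conditions. This extends a theorem of Bourke and answers a question of Stenzel.

In the second part, we show that these conditions have no finitary substitute. The word problem of the theory asks whether one natural isomorphism between composites of functors follows from finitely many others, where the only operations are finite products and groupoid cores. We prove that it is $\Sigma^1_1$-complete, already for a single finite presentation. Hence every recursive formal system that is sound for $(\infty,1)$-categories misses an equational law valid over all bases, even if the system is closed under the $\omega$-rule. We also show that the class of all $\bCat(\cC)$ is not definable in $L_{\infty\omega}$. The proofs combine a coinduction principle for internal functors with phantom maps in the $K$-theory of $\mathbb{RP}^{\infty}$.
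\end{abstract}

\section{Introduction}

\begin{terminology*}
We write ``$\infty$-category'' for ``$(\infty,1)$-category''. A \emph{base} is a locally small $\infty$-category in which we form internal $\infty$-categories.
\end{terminology*}

\subsection{A brief recollection of Bourke's theorem}

Internal category theory can be approached from two sides. One can fix a category $\cC$ with pullbacks and compute in the 2-category $\mathbf{Cat}(\cC)$ of its internal categories. Or one can impose axioms on a 2-category and reason from these alone. Bourke \cite[Theorem 4.18]{bourke} showed that the second approach loses nothing. He characterized the 2-categories $\mathbf{Cat}(\cC)$ by the existence of some finite limits, the effectivity of certain codescent objects, and two projectivity conditions.

An internal category is a finite diagram, and so these conditions are first-order. They are the starting point of the elementary theory of Hughes and Miranda \cite{hm}. By G\"odel's completeness theorem, every first-order statement that holds in all $\mathbf{Cat}(\cC)$ has a finite proof from them.

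\subsection{The $(\infty,1)$-categorical case and outline of the paper}

Stenzel \cite{stenzel} constructs the $(\infty,2)$-category $\bCat(\cC)$ of complete Segal objects in a base $\cC$, and leaves open the problem of finding an analogue of Bourke's criteria. The problem is part of a larger one. The formal and synthetic approaches to $\infty$-category theory \cite{rv,rs,gwb,ccnw} replace infinite coherence data by a manageable list of rules, and internal $\infty$-categories are among their intended models. Does some such system capture internal $\infty$-category theory exactly? The bases themselves are no obstacle, since left exact $\infty$-categories have a finitary internal language \cite{ks}.

We show that the criteria exist, but that no such system does. The terms in the first theorem are defined in Section~\ref{secrec}.

\begin{theorem*}[Theorem~\ref{thmrec}]
An $(\infty,2)$-category is equivalent to $\bCat(\cC)$ for a base $\cC$ with pullbacks if and only if it has pullbacks and cotensors with $\Delta^1$, its complete cateads have effective codescent objects, its groupoidal objects are projective with respect to codescent morphisms, and every object receives a codescent morphism from a groupoidal one.
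\end{theorem*}

Our main result concerns a very small fragment of the theory. A \emph{sketch} names finitely many $\infty$-categories and functors. It declares that some of the functors are product projections, that some are inclusions of groupoid cores, and that finitely many pairs of composites are naturally isomorphic. No coherence between these isomorphisms is mentioned. A \emph{law} asserts that in this situation one further pair of composites is naturally isomorphic. It is \emph{valid} if it holds in $\bCat(\cC)$ for every left exact base $\cC$.

\begin{theorem*}[Theorem~\ref{thmword}]\leavevmode
\begin{enumerate}
\item The set of valid laws is $\Sigma^1_1$-complete. It does not change if the bases are restricted to $\infty$-toposes.
\item There is a single sketch with a computable sequence of laws $\lambda_n$ such that the set of $n$ with $\lambda_n$ valid is $\Sigma^1_1$-complete. All the remaining $\lambda_n$ fail in one fixed diagram of countable $\infty$-categories.
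\item For each finite $m\geq 0$, the laws that hold over all left exact bases with $m$-truncated mapping spaces are recursively enumerable.
\end{enumerate}
\end{theorem*}

Word problems in ordinary algebra can be undecidable, but they are always recursively enumerable, because every consequence of the relations has a derivation. By Part 3 this persists at each finite homotopical level. For $\infty$-categories it fails, and it still fails if derivations may have infinitely many premises.

\begin{corollary*}[Corollary~\ref{corincomplete}]
Consider a recursive formal system, with or without the $\omega$-rule, in which laws can be expressed. Suppose that all laws it proves are true for countable $\infty$-categories. Then there is a valid law that it does not prove.
\end{corollary*}

The laws $\lambda_n$ are built for the purpose, and we do not claim that any familiar theorem is out of reach of the existing systems. The corollary says that no recursive extension of them can be complete. If we ask for a characterization, then dropping recursiveness does not help either.

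\begin{theorem*}[Theorem~\ref{thmundef} and Proposition~\ref{proparith}]
The class of $(\infty,2)$-categories equivalent to some $\bCat(\cC)$ with $\cC$ left exact is not defined by any sentence of $L_{\infty\omega}$, even with auxiliary sorts and relations. True second-order arithmetic reduces to the common first-order theory of their homotopy 2-categories.
\end{theorem*}

Thus the quantification over whole simplicial objects in Theorem~\ref{thmrec} cannot be replaced by any set of axioms that quantify over finite diagrams.

The mechanism behind the negative results is developed in Section~\ref{seccoind}. Functors from a one-object internal $\infty$-category to an internal $\infty$-groupoid obey a coinduction principle. For a suitable family of such functors indexed by a tree, the principle forces the functor at a node to be trivial whenever an infinite branch passes through that node. Using $K$-theory, we construct families in which no other functor is trivial. Natural isomorphism of functors therefore detects well-foundedness of trees. Sections~\ref{secword} and~\ref{secundef} draw the consequences.

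\paragraph{Related literature}
The closest earlier result is due to Rasekh \cite{rasekh}. He uses filter quotients, which have non-standard natural numbers, to construct models of simplicial homotopy type theory that are not $\infty$-categories of simplicial objects. This leaves open whether further axioms could exclude such models, or could at least prove everything that holds in the intended ones. Our results rule out both for internal $\infty$-categories, even if the natural numbers are required to be standard.

The form of Theorem~\ref{thmrec} is taken from Bourke. Its main input, Proposition~\ref{propcat}, goes back to Street \cite{street} for ordinary categories and can be deduced from Loubaton's effectivity theorem \cite{loubaton}; we give a direct proof. The abelian groups in Section~\ref{secphantom} are simply presented in the sense of Crawley and Hales \cite{ch}, and the use of divisible subgroups to encode ill-foundedness is due to Feferman \cite{feferman}. Phantom maps are studied by descriptive set theoretic methods in \cite{blp}, where the concern is the Borel complexity of homotopy classification.

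\paragraph{Future work}
We show that the set of laws that hold in $\bCat$ itself is $\Sigma^1_1$-hard, but we do not determine its exact complexity. It would also be of interest to find a valid law with no arithmetical coding that is unprovable in one of the systems of \cite{gwb,ccnw}.

\section{Preliminaries}

\begin{notation*}
As in \cite{stenzel}, an $(\infty,2)$-category $\bK$ is a category enriched in small quasi-categories. Its underlying $\infty$-category is $\cK$, with mapping spaces $\Map(A,B)=\bK(A,B)^{\simeq}$. Its homotopy category $\Ho(\bK)$ has hom-sets $[A,B]=\pi_0\Map(A,B)$. Limits in $\bK$ are meant in the enriched and homotopy invariant sense. We write $\cS$ for the $\infty$-category of spaces and $s\cC$ for that of simplicial objects in $\cC$.
\end{notation*}

\subsection{Internal $\infty$-categories and their cores}

We use the following from \cite[Section 3]{stenzel}. Let $\Cat(\cC)\subset s\cC$ be spanned by the complete Segal objects, that is, by those $X$ for which each $\cC(U,X_\bullet)$ is a complete Segal space. The externalization functor
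\[\Ext\colon\Cat(\cC)\to\Fun(\cC^{op},\Cat),\qquad \Map(\Delta^n,\Ext(X)(U))\simeq\cC(U,X_n),\]
is fully faithful and preserves limits. The $(\infty,2)$-category $\bCat(\cC)$ is the full sub-$(\infty,2)$-category of $\mathbf{Fun}(\cC^{op},\bCat)$ on its essential image, and $\bCat(\cS)\simeq\bCat$. We abbreviate $\Ext(X)(U)$ to $X(U)$. For the constant simplicial object $cU$, the Yoneda lemma gives $\bCat(\cC)(cU,X)\simeq X(U)$.

An object $G$ of an $(\infty,2)$-category $\bK$ is \emph{groupoidal} if every $\bK(A,G)$ is an $\infty$-groupoid. An arrow $G\to X$ is a \emph{core} if $G$ is groupoidal and $[U,G]\to[U,X]$ is bijective for all groupoidal $U$. Both notions are first-order in the homotopy 2-category.

\begin{lemma}\label{lemcore}
The groupoidal objects of $\bCat(\cC)$ are the constant ones. Up to isomorphism in the homotopy category, the cores are the arrows $cX_0\to X$, which externalize to the inclusions $X(U)^{\simeq}\subset X(U)$.
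\end{lemma}
\begin{proof}
By the Yoneda lemma, $G$ is groupoidal exactly if each $G(U)$ is an $\infty$-groupoid. This means that each $\cC(U,G_\bullet)$ is constant. As $\Map(cU,X)\simeq\cC(U,X_0)$, the arrow $cX_0\to X$ is a core. Cores are unique by their universal property.
\end{proof}

\subsection{Two theorems from logic}\label{seclogic}

A set of natural numbers is $\Sigma^1_1$ if it is defined by an existential quantifier over functions $\omega\to\omega$ followed by an arithmetical condition. It is $\Pi^1_1$ if its complement is $\Sigma^1_1$. Completeness refers to computable many-one reductions. A $\Sigma^1_1$-complete set is not $\Pi^1_1$.

The theorems of a recursive formal system form a $\Pi^1_1$ set. This remains so after adding the $\omega$-rule, which infers $\forall n\,\varphi(n)$ from all of $\varphi(0),\varphi(1),\dots$, since a theorem is a formula that lies in every set closed under the rules. For these notions and the next theorem, see \cite[Chapter 16]{rogers}.

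\begin{theorem}[Kleene]\label{thmkleene}
There is a primitive recursive family $(T_e)_{e\in\omega}$ of non-empty subsets of $\omega^{<\omega}$, closed under initial segments, such that $\{e\mid T_e\text{ has an infinite branch}\}$ is $\Sigma^1_1$-complete.
\end{theorem}

The logic $L_{\infty\omega}$ extends first-order logic by conjunctions and disjunctions of arbitrary sets of formulas. In particular, every first-order theory is a single sentence of $L_{\infty\omega}$.

\begin{theorem}[{Lopez-Escobar \cite{le}, see also \cite[Chapter VII]{barwise}}]\label{thmle}
Let $\varphi$ be a sentence of $L_{\infty\omega}$ such that a given relation symbol $<$ is a well-order in every model of $\varphi$. Then the order types that occur are bounded by an ordinal.
\end{theorem}

\section{The recognition of internal $\infty$-categories}\label{secrec}

\subsection{Cateads and their codescent objects}

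A functor $(p,q)\colon E\to A\times B$ of $\infty$-categories is a \emph{bifibration} if $q$ is a cocartesian fibration whose cocartesian arrows are those inverted by $p$, and $p$ is a cartesian fibration whose cartesian arrows are those inverted by $q$. Comma $\infty$-categories are examples, and so are all spans of $\infty$-groupoids. The fiber of a bifibration over $a\in A$ is a left fibration over $B$. A map of bifibrations over $A\times B$ is an equivalence if it is one on each fiber \cite[Section 2.4.7]{htt}.

Suppose $\bK$ has pullbacks and cotensors with $\Delta^1$. It then has cotensors with all $\Delta^n$, so each object $B$ gives a simplicial object $B^{\Delta^\bullet}$.

\begin{definition}\leavevmode
\begin{enumerate}
\item A \emph{cocone} on $D\in s\cK$ is a map $D\to B^{\Delta^\bullet}$. It is a \emph{codescent object} if it induces equivalences $\Map(B,B')\simeq s\cK(D,B'^{\Delta^\bullet})$ for all $B'$.
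\item The \emph{kernel} of $f\colon A\to B$ is the simplicial object $\Ker(f)$ over $B^{\Delta^\bullet}$ with
\[\Map(U,\Ker(f)_n)\simeq\Map(U,B^{\Delta^n})\times_{\Map(U,B)^{n+1}}\Map(U,A)^{n+1}.\]
It exists, being levelwise an iterated pullback. A cocone with component $q\colon D_0\to B$ is \emph{effective} if the induced map $D\to\Ker(q)$ is an equivalence.
\item A \emph{catead} is a Segal object $D$ in $\cK$ such that source and target exhibit each $\bK(U,D_1)$ as a bifibration over $\bK(U,D_0)^2$. It is \emph{complete} if it is a complete Segal object in $\cK$.
\item A \emph{codescent morphism} is the component $D_0\to B$ of a codescent object of a complete catead.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lemmono}
Every kernel $\Ker(f)$ is a catead. It is complete if and only if $f$ is a monomorphism in $\cK$.
\end{lemma}
\begin{proof}
The Segal condition is inherited from $B^{\Delta^\bullet}$, and $\Ker(f)_1$ is the comma object $f\downarrow f$. Let $S=\Map(U,A)$ and $S'=\Map(U,B)$. Since $\Map(U,B^{\Delta^\bullet})$ is complete, the space of equivalences in $\Map(U,\Ker(f))$ is $S\times_{S'}S$. The degeneracy map from $S$ to this space is the diagonal.
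\end{proof}

Let $L\colon s\cS\to\Cat$ be the localization onto complete Segal spaces. It preserves finite products \cite{rezk}. A map $Y\to X$ in $s\cS$ is a \emph{left fibration} if the initial vertex induces equivalences $Y_k\simeq Y_0\times_{X_0}X_k$. The next lemma is well known, compare \cite{rasekhyoneda}.

\begin{lemma}\label{lemlfib}
If $Y\to X$ is a left fibration, then so is $LY\to LX$, and $Y\simeq X\times_{LX}LY$.
\end{lemma}
\begin{proof}
A map is a left fibration if and only if its base change to every simplex is. By descent in $s\cS$, the space of left fibrations over $X$ therefore takes colimits in $X$ to limits. The same holds for the space $\Map(LX,\cS)$ of left fibrations over $LX$, and the two agree for $X=\Delta^n$. So $Y$ is pulled back from a left fibration $Y'\to LX$. Base change along $Y'\to LX$ preserves colimits of $\infty$-categories \cite[Proposition 3.3.1.3]{htt}. Hence $LY\simeq\mathrm{colim}_{\Delta^n\to X}\,(\Delta^n\times_{LX}Y')\simeq Y'$.
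\end{proof}

\begin{proposition}\label{propcat}
In $\bCat$, every catead $D$ has an effective codescent object $|D|$, and $q\colon D_0\to|D|$ is essentially surjective. If $f\colon A\to B$ is essentially surjective, then $\Ker(f)\to B^{\Delta^\bullet}$ is a codescent object.
\end{proposition}
\begin{proof}
Regard a simplicial $\infty$-category $D$ as the bisimplicial space $D_{n,m}=\Map(\Delta^m,D_n)$, and let $\delta D$ be its diagonal. The right adjoint of $\delta$ takes an $\infty$-category $B$ to $(n,m)\mapsto\Map(\Delta^n\times\Delta^m,B)$, which is $B^{\Delta^\bullet}$. So $|D|:=L\delta D$ is a codescent object, and $q$ is essentially surjective.

Let $D$ be a catead, and let $D_1(a,b)$ be the fiber of $D_1$ over objects $a,b$ of $D_0$. By the Segal condition, effectivity means that the map of bifibrations $D_1\to q\downarrow q$ is an equivalence. So we must show that each map
\[\kappa\colon D_1(a,b)\to|D|(qa,qb)\]
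is an equivalence.

Fix $a$, and let $E_n$ be the fiber over $a$ of the initial vertex map $D_{1+n}\to D_0$. The face $d_0$ defines a simplicial map $E\to D$. We have $E_n\simeq E_0\times_{D_0}D_n$, and $E_0\to D_0$ is a left fibration. Hence $\delta E\to\delta D$ is a left fibration. By Lemma~\ref{lemlfib}, $|E|\to|D|$ is a left fibration with fiber $D_1(a,b)$ over $qb$.

For $\theta\colon[n]\to[1]$, consider the endomorphism of $[0]\star[n]$ that collapses $\theta^{-1}(0)$ onto the initial vertex and fixes all other vertices. These maps are natural in $([n],\theta)$. They define a simplicial homotopy $E\times\Delta^1\to E$ from the constant map at $1_a$ to the identity, which is constant on $1_a$. As $L\delta$ preserves finite products, we get a natural transformation from the constant functor at $1_a$ to the identity of $|E|$, invertible at $1_a$. So $1_a$ is initial in $|E|$.

It follows that transport of $1_a$ is an equivalence $|D|(qa,qb)\to D_1(a,b)$. For $h\in D_1(a,b)$, the degenerate simplex $s_0h\in E_1$ is an edge from $1_a$ to $h$ over $\kappa(h)$, naturally in $h$. Thus $\kappa$ is a section of this equivalence, and so is an equivalence itself.

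Finally let $D=\Ker(f)$. By what we have shown, the comparison $|D|\to B$ is fully faithful. It is essentially surjective if $f$ is.
\end{proof}

\subsection{The recognition theorem}

\begin{theorem}\label{thmrec}
An $(\infty,2)$-category $\bK$ is equivalent to $\bCat(\cC)$ for a base $\cC$ with pullbacks if and only if the following hold.
\begin{enumerate}
\item[\textup{(B1)}] $\bK$ has pullbacks and cotensors with $\Delta^1$.
\item[\textup{(B2)}] Every complete catead has an effective codescent object.
\item[\textup{(B3)}] For $U$ groupoidal and $A\to B$ a codescent morphism, $[U,A]\to[U,B]$ is surjective.
\item[\textup{(B4)}] Every object receives a codescent morphism from a groupoidal object.
\end{enumerate}
In this case $\cC$ is equivalent to the $\infty$-category of groupoidal objects of $\bK$.
\end{theorem}
\begin{proof}
Let $\bK=\bCat(\cC)$. It is closed under pullbacks in $\mathbf{Fun}(\cC^{op},\bCat)$. It is closed under cotensors with $\Delta^1$, because the triangulation of $\Delta^n\times\Delta^1$ shows that $\Map(\Delta^n,X(-)^{\Delta^1})$ is represented by $X_{n+1}\times_{X_n}\dots\times_{X_n}X_{n+1}$. This is (B1).

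Let $D$ be a complete catead in $\bK$. Each $D(U)\simeq\bK(cU,D)$ is a catead in $\bCat$. By Proposition~\ref{propcat}, the formula $Q(U)=|D(U)|$ defines an effective codescent object of $D$ in $\mathbf{Fun}(\cC^{op},\bCat)$, and $D_0(U)^{\simeq}\to Q(U)^{\simeq}$ is surjective on components. The Segal space $D(U)^{\simeq}$ is complete, so this map is also a monomorphism, by the computation in Lemma~\ref{lemmono}. It is therefore an equivalence. Effectivity now gives
\[\Map(\Delta^n,Q(U))\simeq D_n(U)^{\simeq}\simeq\cC(U,(D_n)_0).\]
Hence $Q$ lies in $\bK$, which proves (B2). We have also seen that codescent morphisms are equivalences on cores, which gives (B3) by Lemma~\ref{lemcore}. The core $cX_0\to X$ is a monomorphism and is pointwise essentially surjective. It is thus a codescent morphism by Lemma~\ref{lemmono} and Proposition~\ref{propcat}. This is (B4).

Conversely, assume (B1)--(B4). The groupoidal objects span an $\infty$-category $\cC$ that is closed under pullbacks in $\cK$. Consider the restricted Yoneda functor
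\[\nu\colon\bK\to\mathbf{Fun}(\cC^{op},\bCat),\qquad A\mapsto\bK(-,A).\]
Let $D\to A^{\Delta^\bullet}$ be a codescent object of a complete catead with $D_0\in\cC$, and let $e\colon D_0\to A$ be its component. By (B2) we have $D\simeq\Ker(e)$. So each $\bK(U,D_n)$ maps conservatively to $\bK(U,D_0)^{n+1}$, and $D_n\in\cC$. By Lemma~\ref{lemmono} the arrow $e$ is a monomorphism. With (B3), it follows that $\Map(U,D_0)\simeq\Map(U,A)$ for all $U\in\cC$. Hence the cocone induces equivalences $\cC(U,D_n)\simeq\Map(\Delta^n,\bK(U,A))$, that is, $\Ext(D)\simeq\nu A$.

Apply the Yoneda lemma in each simplicial degree. For every $B$ we obtain
\[\Map(\nu A,\nu B)\simeq\Map\bigl(\cC(-,D_\bullet),\Map(-,B^{\Delta^\bullet})\bigr)\simeq s\cK(D,B^{\Delta^\bullet}).\]
Under this equivalence, the action of $\nu$ on $\Map(A,B)$ is composition with the cocone. So it is an equivalence.

By (B4), this applies to every object $A$. Since $\nu$ preserves cotensors with all $\Delta^n$, it is an equivalence on mapping $\infty$-categories as well. Thus $\nu$ is a fully faithful functor into $\bCat(\cC)$. Any complete Segal object $X$ in $\cC$ is a complete catead in $\bK$, as spans of $\infty$-groupoids are bifibrations. By (B2) it has a codescent object $A$, and then $\Ext(X)\simeq\nu A$. So $\nu$ is essentially surjective. The last assertion is Lemma~\ref{lemcore}.
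\end{proof}

\begin{remark}
Unlike in Bourke's theorem, (B2) cannot be required of all cateads. The nerve of a non-trivial group is a catead of groupoidal objects in $\bCat(\mathrm{Set})$. It is not the kernel of an arrow $1\to B$, since the space of equivalences in $\Map(1,-)$ of such a kernel is $1\times_{B_0}1=1$.
\end{remark}

Conditions (B2)--(B4) cannot be detected by pullbacks, cotensors and mapping $\infty$-categories of given objects alone, as the next proposition shows. For $\bK=\bCat$ it amounts to a case of the full faithfulness of the squares functor, see \cite{loubaton}.

\begin{proposition}\label{propemb}
If $\bK$ satisfies \textup{(B1)}, then $A\mapsto A^{\Delta^\bullet}$ defines a fully faithful functor $\bK\to\bCat(\cK)$ that preserves all limits and cotensors which exist in $\bK$.
\end{proposition}
\begin{proof}
We have $\Ext(A^{\Delta^\bullet})\simeq\bK(-,A)|_{\cK}$, which defines the functor and shows that it preserves limits and cotensors. By the argument for $\nu$ above, it suffices to show that the identity cocone exhibits $A$ as a codescent object of $A^{\Delta^\bullet}$. The enriched Yoneda embedding is fully faithful and preserves cotensors, so we may check this in $\mathbf{Fun}(\bK^{op},\bCat)$. There, codescent objects are weighted colimits and are computed pointwise. Now apply Proposition~\ref{propcat} to identity functors.
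\end{proof}

\section{Coinduction for internal functors}\label{seccoind}

In this section $\cC$ is left exact, and equations between arrows are read in $\Ho(\bCat(\cC))$. Finite products in $\bCat(\cC)$ are products in this category, so we may write equations with variables.

\subsection{The coinduction principle}

The following is a homotopical form of the unique solvability of guarded recursive equations, compare \cite{nakano}.

\begin{lemma}\label{lemcoind}
Let $o\colon1\to P$ be a core and let $G$ be groupoidal. Let $\mu_k\colon P\times G\to G$, $k\geq0$, be arrows such that each $\mu_k(o,-)\colon G\to G$ factors through $1$. Then there is exactly one sequence of elements $u_k\in[P,G]$ with
\[u_k(p)=\mu_k(p,u_{k+1}(p))\qquad\text{for all }k\geq0.\]
\end{lemma}
\begin{proof}
Choose representatives of the $\mu_k$. In $\Fun(\cC^{op},\Cat)_{/P}$, let $Y\to P$ be the limit of the tower
\[\cdots\longrightarrow P\times G\xrightarrow{(\mathrm{pr}_1,\mu_1)}P\times G\xrightarrow{(\mathrm{pr}_1,\mu_0)}P\times G.\]
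For $U\in\cC$, the projection $P(U)\times G(U)\to P(U)$ is a left fibration, since $G(U)$ is an $\infty$-groupoid. Hence the limit $Y(U)\to P(U)$ is a left fibration. Its fiber over $o$ is the limit of a tower of spaces in which each map factors through a point, and so is contractible. By Lemma~\ref{lemcore}, every object of $P(U)$ is equivalent to $o$. Thus $Y\to P$ is an equivalence.

The space of sections of $Y\to P$ is therefore contractible. As $\Ext$ is fully faithful, this space is $\lim_k\Map(P,G)$, with transition maps $u\mapsto\mu_k\circ(1_P,u)$. For any tower of spaces, the map from $\pi_0\lim$ to $\lim\pi_0$ is surjective. So $\lim_k[P,G]$ has exactly one element.
\end{proof}

\begin{definition}\label{defguarded}
A \emph{guarded family} consists of objects $P,G,N$ and arrows
\[o\colon1\to P,\quad g_0\colon1\to G,\quad\mu\colon P\times G\to G,\quad\rho\colon N\to N,\quad f\colon N\times P\to G,\]
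such that $o$ and $1_G$ are cores, and
\[\mu(o,g)=g_0,\qquad\mu(p,g_0)=g_0,\qquad f(\rho n,p)=\mu(p,f(n,p)).\]
For $a\in[1,N]$ we write $f_a=f(a,-)\in[P,G]$. We call $f_a$ \emph{trivial} if it equals the constant arrow at $g_0$.
\end{definition}

Given a set with an endomorphism $\rho$, call an element $a$ \emph{extendible} if there is an infinite sequence $a=a_0,a_1,\dots$ with $\rho a_{k+1}=a_k$.

\begin{corollary}\label{corcoind}
In any guarded family, $f_a$ is trivial for every extendible $a\in[1,N]$.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lemcoind} with $\mu_k=\mu$. The sequence $(f_{a_k})$ and the constant sequence at the trivial arrow are both solutions.
\end{proof}

\subsection{Phantom functors from trees}\label{secphantom}

We now show that Corollary~\ref{corcoind} is sharp. A \emph{tree} is a set $T$ with an endomorphism $\rho$ and a fixed point $0$, such that every element is sent to $0$ by some iterate of $\rho$. Let $V(T)$ be the abelian group with generators $[t]$ for $t\in T$ and relations
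\[[0]=0,\qquad2[t]=[\rho t].\]

\begin{lemma}\label{lemtree}
If the homomorphism $\ZZ\to V(T)$ with $1\mapsto[t]$ extends to $\ZZ[1/2]$, then $t$ is extendible.
\end{lemma}
\begin{proof}
Let $F\subset T$ be finite, contain $0$ and be closed under $\rho$. Carrying from the deepest nodes towards $0$, we can write each element of $V(F)$ as $\sum_{t\in S}[t]$ for a subset $S\subset F\setminus\{0\}$. The relation matrix on $F\setminus\{0\}$ is triangular with diagonal entries $2$. So $V(F)$ has order $2^{|F|-1}$, and $S$ is unique. Since $V(T)$ is the filtered colimit of the groups $V(F)$, each $v\in V(T)$ has a unique such normal form $S(v)$.

If $v=2v'$, then $v=\sum_{t'\in S(v')}[\rho t']$. By carrying, each element of $S(v)$ has the form $\rho^jt'$ with $t'\in S(v')$ and $j\geq1$.

The element $0$ is extendible, so let $t\neq0$. By assumption there are $v_k$ with $v_0=[t]$ and $v_k=2v_{k+1}$. Starting from $t_0=t$, choose $t_{k+1}\in S(v_{k+1})$ with $t_k=\rho^{j_k}t_{k+1}$ and $j_k\geq1$. Inserting the intermediate iterates shows that $t$ is extendible.
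\end{proof}

Let $B=BC_2=\mathbb{RP}^\infty$ and let $KU$ be complex $K$-theory. Put $x=1-\ell\in\widetilde{KU}{}^0(B)$, where $\ell$ is the complexified tautological line bundle. As $\ell^2=1$, we have $x^2=2x$. By Atiyah's theorem \cite{atiyah}, $\widetilde{KU}{}^0(B)$ is the group $\ZZ_2$ of $2$-adic integers, with $x$ corresponding to $1$. Dually, $\widetilde{KU}_*(B)$ is $\ZZ/2^\infty$ in odd degrees and zero in even degrees.

For an abelian group $V$, let $M_V$ be the smash product of $KU$ with a Moore spectrum of $V$. It is a $KU$-module with $\pi_0M_V=V$ and $\pi_1M_V=0$.

\begin{lemma}\label{lemK}
For $v\in V$, the class $xv\in M_V^0(B)$ vanishes if and only if $v\colon\ZZ\to V$ extends to $\ZZ[1/2]$.
\end{lemma}
\begin{proof}
The graded ring $KU_*$ has global dimension one. So the universal coefficient spectral sequence \cite[Theorem IV.4.1]{ekmm} reduces to a short exact sequence. For a $KU$-module $M$ with $\pi_1M=0$ its Hom-term vanishes for degree reasons, and we get an isomorphism
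\[\widetilde{M}^0(B)\cong\mathrm{Ext}^1_{\ZZ}(\ZZ/2^\infty,\pi_0M),\]
natural in $M$. The class $xv$ is the image of $x$ under the module map $v\colon KU\to M_V$. It is thus the pushout along $v\colon\ZZ\to V$ of the extension that corresponds to $x$.

The group $\mathrm{Ext}^1_{\ZZ}(\ZZ/2^\infty,\ZZ)$ is free of rank one over $\mathrm{End}(\ZZ/2^\infty)=\ZZ_2$, generated by the extension $\ZZ\subset\ZZ[1/2]$. Since $x$ is not divisible by $2$, it differs from this generator by an automorphism of $\ZZ/2^\infty$. So $x$ is also represented by an extension $\ZZ\subset\ZZ[1/2]$. Its pushout along $v$ splits exactly if $v$ extends.
\end{proof}

\begin{proposition}\label{propmodel}
For every tree $T$ there is a guarded family in $\bCat$ in which $(N,\rho)$ is the set $T$ with its given endomorphism, and in which $f_t$ is trivial only if $t$ is extendible. Moreover, $P$ is a finite ordinary category, and the homotopy groups of $G$ have cardinality at most $|T|+\aleph_0$.
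\end{proposition}
\begin{proof}
Adjoin a new unit to the group $C_2$, and let $P$ be the one-object category of the resulting three-element monoid. Only the new unit is invertible, so $o\colon1\to P$ is a core.

The classifying space of $P$ is $B$. Indeed, let $P'$ be obtained by splitting the old unit, which is an idempotent. The new object has endomorphism monoid $C_2$, and this group acts freely and transitively on the arrows from the old object to the new one. So the inclusion $BC_2\subset P'$ has a left adjoint, and is an equivalence on classifying spaces. The inclusion $P\subset P'$ is one as well, because $\infty$-groupoids are idempotent complete. We thus have a functor $P\to B$ that induces bijections $[B,G]\cong[P,G]$ for all spaces $G$.

Let $V=V(T)$ and $G=\Omega^\infty M_V$, with base point $g_0=0$. Represent $x$ by a pointed map, and define $\mu$ as the composite
\[P\times G\longrightarrow B\times G\xrightarrow{x\times1}\Omega^\infty KU\times\Omega^\infty M_V\longrightarrow\Omega^\infty M_V.\]
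The last map is the module action, which factors through the smash product. Hence $\mu(o,g)=g_0$ and $\mu(p,g_0)=g_0$. On $[P,G]=M_V^0(B)$, the operation $u\mapsto\mu\circ(1_P,u)$ is multiplication by $x$.

As $T$ is a set, we have $[T\times P,G]=\prod_T[P,G]$. So we may define $f$ by $f_t=x[t]$. The remaining equation holds because
\[x\cdot f_t=x^2[t]=2x[t]=x[\rho t]=f_{\rho t}.\]
If $f_t=0$, then $t$ is extendible by Lemmas~\ref{lemK} and~\ref{lemtree}.
\end{proof}

If $t$ has $\rho^k$-preimages for every $k$, then $f_t$ is divisible by every power of $x$ and so vanishes on every skeleton of $B$. If moreover $t$ is not extendible, then $f_t$ is an essential phantom map.

\section{The word problem}\label{secword}

\begin{definition}
A \emph{sketch} is a finite directed graph with finitely many equations between parallel paths, finitely many finite discrete cones marked as products, and some edges marked as cores. A \emph{model} over a left exact base $\cC$ is an interpretation of the graph in $\Ho(\bCat(\cC))$ that satisfies the equations and respects the markings.

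A \emph{law} is a sketch together with one further equation, its \emph{conclusion}. It \emph{holds over $\cC$} if the conclusion is true in every model over $\cC$. It is \emph{valid} if it holds over every left exact base.
\end{definition}

Any finite system of operations and equations with variables translates into a sketch, by adding a vertex for each product and an edge for each subterm that occurs. In particular, guarded families are the models of a sketch.

\begin{proposition}\label{proplower}
There are a sketch $\Pi$, a computable sequence of laws $\lambda_n$ over $\Pi$, and a $\Sigma^1_1$-complete set $H\subset\omega$, such that $\lambda_n$ is valid for all $n\in H$. There is a model of $\Pi$ in countable $\infty$-categories in which the conclusion of $\lambda_n$ fails for all $n\notin H$.
\end{proposition}
\begin{proof}
Take the family $T_e$ of Theorem~\ref{thmkleene}. Code the pairs $(e,\sigma)$ with $\sigma\in\omega^{<\omega}$ primitive recursively by positive integers. Let $\rho_0\colon\omega\to\omega$ delete the last entry of $\sigma$ if $\sigma\in T_e$ is non-empty, and send all other numbers to $0$. Then $\rho_0$ is primitive recursive, and $(\omega,\rho_0,0)$ is a tree. Let $H$ be its set of extendible elements, which is $\Sigma^1_1$. The code of $(e,\emptyset)$ lies in $H$ exactly if $T_e$ has an infinite branch. So $H$ is $\Sigma^1_1$-complete.

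To obtain $\Pi$, add to the sketch of guarded families arrows $z\colon1\to N$ and $s\colon N\to N$. Add also an arrow $N^k\to N$ for each function in a primitive recursive derivation of $\rho_0$, together with its defining equations, where the last of these arrows is $\rho$. Finally, include the derived arrows $(z,1_P)\colon P\to N\times P$ and $s\times1_P$. Write $\bar n=s^nz$. The conclusion of $\lambda_n$ is
\[f\circ(s\times1_P)^n\circ(z,1_P)=g_0\circ{!}\,,\]
which says that $f_{\bar n}$ is trivial.

In any model, the set $[1,N]$ carries operations that satisfy the defining equations. By induction along the derivation, $\rho\bar n=\overline{\rho_0(n)}$ for all $n$. So $\bar n$ is extendible whenever $n\in H$, and then $\lambda_n$ is valid by Corollary~\ref{corcoind}.

Apply Proposition~\ref{propmodel} to the tree $(\omega,\rho_0,0)$, and give the added arrows their usual meaning on $\omega$. This is a model in countable $\infty$-categories in which $f_{\bar n}$ is non-trivial for all $n\notin H$.
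\end{proof}

For the upper bound we construct a generic base for each sketch.

\begin{proposition}\label{propupper}
The set of valid laws is $\Sigma^1_1$. A law is valid as soon as it holds over all presheaf $\infty$-toposes. For each $m\geq0$, the set of laws that hold over all left exact bases with $m$-truncated mapping spaces is recursively enumerable.
\end{proposition}
\begin{proof}
Fix a law. We first turn its graph into a finite simplicial set $W$. For each path that occurs in an equation or in the conclusion, add edges and $2$-simplices that witness its successive composites. For each equation of the sketch, add a $2$-simplex whose faces are the two composites and a degenerate edge. Let $W'\supset W$ have one more such $2$-simplex for the conclusion. Put
\[Z=W\times N(\Delta^{op})\ \subset\ Z'=W'\times N(\Delta^{op}).\]

By choosing representatives, every model over a quasi-category $\cC$ lifts to a map $W\to s\cC$, that is, to a map $Z\to\cC$. Conversely, a map $Z\to\cC$ defines a model exactly if it takes the following cones to limit cones.
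\begin{itemize}
\item For each vertex $X$: the Segal squares that present $X_n$ as $X_{n-1}\times_{X_0}X_1$, and the completeness cone that presents $X_0$ as $X_0\times_{X_1}X_3\times_{X_1}X_0$, formed with the edges $02$ and $13$.
\item For each marked product: its component in each simplicial degree.
\item For each marked core $A\to X$: the edges $A_0\to X_0$ and $A_0\to A_1$, as cones over a point (Lemma~\ref{lemcore}).
\end{itemize}
This is a computable list of maps $\Delta^0\star J\to Z$ with $J$ finite. We call them \emph{distinguished}. The conclusion is true in the model if and only if $Z\to\cC$ extends to $Z'$.

Define $Z=Z^0\subset Z^1\subset\cdots$, where $Z^{i+1}$ is obtained from $Z^i$ by attaching
\begin{enumerate}
\item[(a)] a filler for each inner horn;
\item[(b)] a cone $\Delta^0\star J$ on each diagram $J\to Z^i$ with $J=\emptyset$ or $J=\Lambda^2_2$, which we declare distinguished;
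\item[(c)] a copy of $\Delta^n\star J$ along each map $\partial\Delta^n\star J\to Z^i$, $n\geq1$, whose restriction to $\{n\}\star J$ is distinguished.
\end{enumerate}
The union $\cC_0$ is a quasi-category by (a). Its distinguished cones are limit cones by (c), and it is left exact by (b). So $Z\to\cC_0$ defines a model. Any model $Z\to\cC$ over a left exact base extends to $\cC_0$, stage by stage, if we send the cones in (b) to limit cones. It follows that
\begin{equation}\label{eqgeneric}
\text{the law is valid}\iff Z\to\cC_0\text{ extends to }Z'.
\end{equation}

All attachments are along inclusions of finite simplicial sets. Each simplex of $\cC_0$ is therefore named by a unique finite term. These terms can be enumerated, and the simplicial operators computed on them, uniformly in the law. An extension as in \eqref{eqgeneric} is then a function between countable sets subject to an arithmetical condition. So validity is $\Sigma^1_1$.

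The Yoneda embedding induces a fully faithful functor $\Cat(\cC_0)\to\Cat(\Fun(\cC_0^{op},\cS))$ that preserves finite products and cores. By \eqref{eqgeneric}, a law that holds over this presheaf $\infty$-topos is valid.

For the last claim, recall that a quasi-category has $m$-truncated mapping spaces if and only if it has fillers for all $\partial\Delta^n$ with $n\geq m+3$. Attach such fillers at each stage as well. Then \eqref{eqgeneric} holds for validity over these bases.

Let $Y$ be a levelwise $m$-truncated Segal space. Its first matching map $Y_1\to Y_0^2$ is $m$-truncated. For $n\geq2$, the composite $Y_n\to Y(\partial\Delta^n)\to Y(\Lambda^n_1)$ is an equivalence, and its second factor is a base change of the $(n-1)$-st matching map. A section of a $j$-truncated map is $(j-1)$-truncated. By induction, the $n$-th matching map is an equivalence for $n\geq m+3$.

So Segal objects in $\cC_0$ are $(m+2)$-coskeletal, and we may replace $\Delta$ by $\Delta_{\leq m+2}$ in the extension problem \eqref{eqgeneric}. Simplices of dimension at least $m+3$ can always be filled. Only finitely many simplices remain to be chosen, and their existence is a recursively enumerable condition.
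\end{proof}

Propositions~\ref{proplower} and~\ref{propupper} together give the main result.

\begin{theorem}\label{thmword}\leavevmode
\begin{enumerate}
\item The set of valid laws is $\Sigma^1_1$-complete, and equals the set of laws that hold over all $\infty$-toposes.
\item The set of $n$ for which the law $\lambda_n$ over the fixed sketch $\Pi$ is valid is $\Sigma^1_1$-complete. All other $\lambda_n$ fail in a single model in countable $\infty$-categories.
\item For each $m\geq0$, the laws that hold over all left exact bases with $m$-truncated mapping spaces are recursively enumerable.\qed
\end{enumerate}
\end{theorem}

\begin{corollary}\label{corincomplete}
Let $\mathsf{T}$ be a $\Pi^1_1$ set of laws, each of which holds for countable $\infty$-categories. Then some $\lambda_n$ is valid but not in $\mathsf{T}$. This applies to the laws provable in any recursive formal system, with or without the $\omega$-rule, into which laws translate computably and which is sound for countable $\infty$-categories.
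\end{corollary}
\begin{proof}
The set $\{n\mid\lambda_n\in\mathsf{T}\}$ is $\Pi^1_1$, and is contained in $H$ by Proposition~\ref{proplower}. Since $H$ is not $\Pi^1_1$, the inclusion is strict.
\end{proof}

\begin{remark}
The cores are essential. A valid law without marked cores holds in particular for sets, and so is derivable in many-sorted equational logic. More generally, by Proposition~\ref{propemb}, any configuration of finite limits, cotensors and cells that occurs in a finitely complete $(\infty,2)$-category also occurs in some $\bCat(\cC)$. Thus general $(\infty,2)$-categorical reasoning, as in \cite{rv}, misses no universal statement about such configurations. Incompleteness sets in once one can refer to the $\infty$-groupoid of objects of an $\infty$-category.
\end{remark}

\section{The undefinability of internal $\infty$-category theory}\label{secundef}

Let $\mathcal{L}$ be the many-sorted language of simplicially enriched categories. It has a sort of objects and, for each $n$, a sort for the $n$-simplices of the hom-objects. For an uncountable regular cardinal $\kappa$, let $\cS^\kappa$ be the left exact $\infty$-category of $\kappa$-small spaces.

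\begin{theorem}\label{thmundef}
Let $\psi$ be a sentence of $L_{\infty\omega}$ in a language that extends $\mathcal{L}$. Suppose that for arbitrarily large regular $\kappa$, some model of $\psi$ has as its $\mathcal{L}$-reduct an $(\infty,2)$-category equivalent to $\bCat(\cS^\kappa)$. Then some model of $\psi$ has as its $\mathcal{L}$-reduct an $(\infty,2)$-category that is not equivalent to $\bCat(\cC)$ for any left exact $\cC$.
\end{theorem}
\begin{proof}
Suppose otherwise. Add to the language constants for the data of a guarded family, including its product cones, and for an arrow $r\colon1\to N$. Add also a sort $I$ with a binary relation $<$, and a relation $R(a,i)$ between arrows $a\colon1\to N$ and elements $i\in I$. Let $\varphi$ be the conjunction of $\psi$, the first-order axioms for a category enriched in quasi-categories, and the following first-order statements.
\begin{enumerate}
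\item The constants form a guarded family in the homotopy category, and $f_r$ is not trivial.
\item The relation $<$ is a linear order, and $R(r,i)$ holds for all $i$.
\item If $R(a,i)$ and $j<i$, then there is $a'$ with $R(a',j)$ and $\rho a'=a$ in the homotopy category.
\end{enumerate}
By our supposition, Corollary~\ref{corcoind} applies in every model of $\varphi$. An infinite descending sequence in $I$ would make $r$ extendible by 2 and 3, and so contradict 1. Thus $<$ is a well-order in every model.

Now let $\alpha>0$ be an ordinal. Let $T$ consist of the finite strictly decreasing sequences in $\alpha$ and an extra element $0$. Let $\rho$ delete the last entry of a non-empty sequence, and send $0$ and the empty sequence $r$ to $0$. Then $T$ is a tree in which $r$ is not extendible. By Proposition~\ref{propmodel}, for $\kappa>|T|+\aleph_0$ there is a guarded family in $\bCat(\cS^\kappa)$ with $[1,N]=T$ and $f_r$ non-trivial.

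Transport this family to a model of $\psi$. Put $I=\alpha$, and let $R(a,i)$ mean that $a$ is a sequence all of whose entries are at least $i$. Statement 3 holds, since we may append $j$ to $a$. So $\varphi$ has models of every positive order type, contrary to Theorem~\ref{thmle}.
\end{proof}

The existence of a terminal object is expressible in $L_{\infty\omega}$, and $\bCat(\cC)$ has one exactly if $\cC$ does. So the class described in Theorem~\ref{thmrec} is undefinable as well.

So far we have used only the uniqueness in Lemma~\ref{lemcoind}. We end with a consequence of existence: over any base, finitely many first-order conditions force the presence of all subsets of $\omega$.

\begin{proposition}\label{proparith}
True second-order arithmetic is many-one reducible to the set of first-order sentences that hold in the homotopy 2-category of $\bCat(\cC)$ for every left exact $\cC$.
\end{proposition}
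\begin{proof}
Consider a core $o\colon1\to P$, a groupoidal object $G$, objects $D$ and $N$, and arrows
\[\mu\colon D\times P\times G\to G,\qquad\iota\colon D\to G,\qquad f\colon N\times P\to G,\]
together with operations $z,s,+,\times$ on $N$. For $d\in[1,D]$ and $u\in[P,G]$, put $F_d(u)(p)=\mu(d,p,u(p))$. Impose the following first-order conditions.
\begin{enumerate}
\item We have $\mu(d,o,g)=\iota(d)$. The set $[1,D]$ has exactly two elements $0,1$, and the map $(d,u)\mapsto F_d(u)$ is injective.
\item On $[1,N]$, the map $s$ is injective, $z$ is the only element outside its image, and $+,\times$ satisfy their recursion equations. For all $n\in[1,N]$ we have $f_{sn}=F_0(f_n)\neq f_n$.
\item For every $u\in[P,G]$ there are $\chi\colon N\to D$ and $h\colon N\times P\to G$ with $h_z=u$ and $h_n=F_{\chi n}(h_{sn})$ for all $n\in[1,N]$.
\end{enumerate}

Such data exist in $\bCat$. Take $P$ as in Proposition~\ref{propmodel} and $G=\prod_{k\geq0}K(\mathbb{F}_2,k)$. Then $[P,G]=\mathbb{F}_2[[w]]$, where $w$ generates $H^1(B;\mathbb{F}_2)$. Let $D=\mathbb{F}_2$, and define $\mu$ by the cup product so that $F_d(u)=d+wu$. Let $N=\omega$ and $f_n=w^n$.

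Now take any such data over a left exact base. An element of $[1,N]$ that is not a numeral starts an infinite chain $n_0,n_1,\dots$ with $sn_{k+1}=n_k$. The sequence $(f_{n_k})$ and its shift both solve $u_k=F_0(u_{k+1})$. So $f_{n_0}=f_{n_1}$ by Lemma~\ref{lemcoind}, contrary to 2. Hence $[1,N]$ is the standard model $\omega$.

Let $(d_k)$ be any sequence in $\{0,1\}$. Lemma~\ref{lemcoind} gives $u_k$ with $u_k=F_{d_k}(u_{k+1})$. Apply 3 to $u_0$. By the injectivity in 1 and induction, $\chi(k)=d_k$ for all $k$. So the arrows $N\to D$ induce all functions $\omega\to\{0,1\}$.

A sentence of second-order arithmetic is therefore true exactly if, over every left exact base and for all data satisfying 1--3, it holds with number variables ranging over $[1,N]$ and set variables over $[N,D]$.
\end{proof}

\end{document}
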